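\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}

\title{{\sc The exact order of comonotone approximation of periodic functions}\thanks{{\it AMS classification:} 41A29, 42A10, 41A25. {\it Keywords and phrases:} comonotone approximation, trigonometric polynomials, moduli of smoothness, exact order.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact order of comonotone trigonometric approximation on the class of periodic functions with $2s$ changes of monotonicity and with a prescribed majorant of $\omega_k(f^{(r)},\cdot)$. The result covers all $r$, $k$, $s$ and every majorant, both for the worst and for a fixed position of the extrema. In particular, whenever the Jackson-type estimate fails, its best constant grows exactly like $n^{k-1}$, $n^{k/2-1}$ or $n^{k/3-1}$. We also characterize the families of degrees and configurations of extrema on which that constant stays bounded.
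\end{abstract}

\section{Introduction}
Leviatan and Shevchuk \cite{LS} found the parameters for which the Jackson-type estimate survives in comonotone approximation of periodic functions. Here we obtain an estimate that holds for all values of the parameters, and we show that its order cannot be improved for any majorant of the modulus of smoothness.

For $r\ge0$, write $C^r$ for the space of $2\pi$-periodic functions with $r$ continuous derivatives. The supremum norm on $\mathbb R$ is $\|\cdot\|$, and on an interval $J$ it is $\|\cdot\|_J$. For $s\ge1$, the symbol $Y_s=\{y_i\}_{i\in\mathbb Z}$ stands for a strictly increasing sequence with $y_{i+2s}=y_i+2\pi$. A function $f\in C^0$ belongs to $\Delta^{(1)}(Y_s)$ if it is nondecreasing on $[y_{i-1},y_i]$ for odd $i$, and nonincreasing there for even $i$. Put
$$
E_n^{(1)}(f,Y_s):=\inf\|f-T\|,
$$
where $T$ runs over the trigonometric polynomials of degree $<n$ in $\Delta^{(1)}(Y_s)$. The Jackson-type estimate in question, for $f\in C^r\cap\Delta^{(1)}(Y_s)$, is
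\begin{equation}\label{J}
E_n^{(1)}(f,Y_s)\le\frac{c(r,k,s)}{n^r}\,\omega_k\Bigl(f^{(r)},\frac1n\Bigr).
\end{equation}

Its study goes back to Lorentz and Zeller \cite{LZ}, who treated bell-shaped functions. Pleshakov \cite{Pl} proved it for $r=0$, $k=1$, and Leviatan, Shchehlov and Shevchuk \cite{LSS} proved it for $k=1$ and for $r>2s$. The main result of \cite{LS} says that (\ref{J}) holds for all $n$ and all $Y_s$ precisely in the cases
\begin{equation}\label{cases}
k=1;\qquad k=2,\ r\ge2s-2;\qquad k=3,\ r\ge2s-1;\qquad r\ge2s.
\end{equation}
The counterexamples in \cite{LS} lose the factors $n$ (for $k=2$, $r\le2s-3$), $n^{1/2}$ (for $k=3$, $r=2s-2$) and $n^{1/3}$ (for $k=4$, $r=2s-1$). No upper estimates uniform in $Y_s$ are given there outside (\ref{cases}).

We determine the exact loss for every triplet $(r,k,s)$ and, more precisely, for every class $W^rH_k^\varphi$ defined below. We also refine (\ref{cases}) to a necessary and sufficient condition for (\ref{J}) to hold on an arbitrary family of pairs $(n,Y_s)$.

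\begin{remark}\rm
For a fixed $Y_s$ and large $n$, estimate (\ref{J}) holds if $r=0$, $k\le2$ \cite{DP}, if $r=1$, $k\le3$ \cite{Dz13}, and if $r\ge2$ \cite{Dz09}. In the other cases it fails (see \cite{Dz08} and \cite[Remark 1.1]{LS}). Examples losing the factor $n^{k/2-1}$ for $r=0$, and $n^{k/3-1}$ for $r=1$, are due to Pleshakov and Tyshkevich \cite{PT} and to Pleshakov \cite{Pl14}, respectively. Our upper estimates show that these examples are extremal.
\end{remark}

As usual, $\omega_k(g,t):=\sup_{0<u\le t}\bigl\|\sum_{i=0}^k(-1)^i\binom ki g(\cdot+iu)\bigr\|$. Let $\Phi^k$ be the set of continuous nondecreasing functions $\varphi\not\equiv0$ on $[0,\infty)$ such that $\varphi(0)=0$ and $t^{-k}\varphi(t)$ is nonincreasing. For $\varphi\in\Phi^k$ set
$$
W^rH_k^\varphi:=\{f\in C^r:\ \omega_k(f^{(r)},t)\le\varphi(t),\ 0<t\le1\}.
$$
No generality is lost by using such majorants. Indeed, for a nonconstant $f\in C^r$, the function $\varphi(t):=\sup_{u\ge t}(t/u)^k\omega_k(f^{(r)},u)$ is in $\Phi^k$ and satisfies (see \cite{DS})
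\begin{equation}\label{maj}
\omega_k(f^{(r)},t)\le\varphi(t)\le2^k\omega_k(f^{(r)},t).
\end{equation}

\section{Main results}
Throughout, $r\ge0$, $k\ge1$ and $s\ge1$ are arbitrary, $m:=r+k$, and $x_+:=\max\{x,0\}$. Unless stated otherwise, the positive constants $c$, and those implied by $\asymp$, depend only on $r$, $k$ and $s$.

Let $\varphi\in\Phi^k$ and $0<h\le1$. Put
$$
M_l(h):=\int_h^1\frac{d\varphi(u)}{u^l},\quad1\le l<k,\qquad M_l(h):=0,\quad l\ge k.
$$
Let $\nu\ge1$ be an integer; it will be the number of extrema that may cluster. For $1\le j\le\nu+1-r$ put $e=e_j:=(r+j+1-\nu)_+\in\{0,1,2\}$ and
\begin{align*}
N_j(b,h)&:=\int_0^h\frac{d\varphi(u)}{u^{(j-e)_+}(u+b)^{\min\{j,e\}}}\in(0,\infty],\\
\Lambda_j(h)&:=\sup_{0<b\le h}\min\bigl\{b^eM_{j+e}(h),\,N_j(b,h)\bigr\}.
\end{align*}
When $e=0$, nothing here depends on $b$. Finally, with an empty sum equal to zero, let
$$
\Omega_\nu(\varphi,h):=h^r\Bigl(\varphi(h)+\sum_{j=1}^{\nu+1-r}h^j\Lambda_j(h)\Bigr).
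$$

The following estimate takes the place of (\ref{J}).

\begin{theorem}\label{T1}
If $f\in W^rH_k^\varphi\cap\Delta^{(1)}(Y_s)$, then
\begin{align}
E_n^{(1)}(f,Y_s)&\le c\,\Omega_{2s-1}(\varphi,1/n),&&n\ge1,\label{up1}\\
E_n^{(1)}(f,Y_s)&\le c\,\Omega_1(\varphi,1/n),&&n>c/\min_i(y_{i+1}-y_i).\label{up2}
\end{align}
\end{theorem}

Both bounds are attained, for every majorant and every degree.

\begin{theorem}\label{T2}
Let $\varphi\in\Phi^k$ and $n\ge1$.

{\rm(a)} There are $Y_s$ and $f\in W^rH_k^\varphi\cap\Delta^{(1)}(Y_s)$ such that
$$E_n^{(1)}(f,Y_s)\ge c\,\Omega_{2s-1}(\varphi,1/n).$$

{\rm(b)} For every $Y_s$ there is $f\in W^rH_k^\varphi\cap\Delta^{(1)}(Y_s)$ such that
$$E_n^{(1)}(f,Y_s)\ge c(r,k,Y_s)\,\Omega_1(\varphi,1/n).$$
\end{theorem}

These two theorems give the order of the best constant in (\ref{J}),
$$
K_n(Y_s):=\sup\Bigl\{\frac{n^rE_n^{(1)}(f,Y_s)}{\omega_k(f^{(r)},1/n)}:\ f\in C^r\cap\Delta^{(1)}(Y_s),\ f\ne{\rm const}\Bigr\}.
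$$

\begin{theorem}\label{T3}
For all $n\ge1$,
$$
\sup_{Y_s}K_n(Y_s)\asymp\begin{cases}
n^{k-1},&r\le2s-3,\\
1+n^{k/2-1},&r=2s-2,\\
1+n^{k/3-1},&r=2s-1,\\
1,&r\ge2s.
\end{cases}
$$
For each fixed $Y_s$, with constants depending also on $Y_s$, the order of $K_n(Y_s)$ is $1+n^{k/2-1}$ if $r=0$, it is $1+n^{k/3-1}$ if $r=1$, and it is $1$ if $r\ge2$.
\end{theorem}

\begin{remark}\rm
Let $\varphi(t)=t^\alpha$, $0<\alpha\le k$. Then $b^eM_{j+e}(h)=O(h^{\alpha-j})$ if $\alpha<j+e$, and $N_j(b,h)=O(h^{\alpha-j})$ if $\alpha>j$. The only other possibility is $e=0$, $\alpha=j$, and then $N_j=\infty$. Hence the worst error on this class, over all $Y_s$, has the order $n^{-r-\alpha}\log(n+1)$ if $\alpha$ is an integer with $\alpha<k$ and $r+\alpha\le2s-2$, and the order $n^{-r-\alpha}$ otherwise. The constants depend also on $\alpha$. Exceptional exponents are known to occur in the algebraic case as well, see \cite{KLS}.
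\end{remark}

Next we identify the configurations that are responsible for the failure of (\ref{J}). Put
$$
L(Y_s):=\min\bigl\{\max_i(y_{2i}-y_{2i-1}),\ \max_i(y_{2i+1}-y_{2i})\bigr\}.
$$
A {\it pattern} is a finite, possibly empty, set of points $a_i\in\mathbb R$ with multiplicities $\mu_i\ge1$. Let $\mathcal F$ be any family of pairs $(n,Y_s)$. We call a pattern a {\it limit pattern} of $\mathcal F$ if there are $(n_l,Y_s^l)\in\mathcal F$ and $x_l\in\mathbb R$ such that $n_lL(Y_s^l)\to\infty$ and the sets $n_l(Y_s^l-x_l)$ converge to it. Convergence means that exactly $\mu_i$ points tend to $a_i$, while all the other points leave every bounded set.

Let $\bar\mu:=\max\mu_i$, with $\bar\mu:=0$ for the empty pattern. Put $\mu_i^*:=\mu_i$ if $\mu_i\le r$; otherwise let $\mu_i^*$ be the one of the numbers $r$, $r+1$ that has the parity of $\mu_i$. The pattern is {\it bad} if
$$
\bar\mu>r\ \text{ and }\ \sum\mu_i^*\le r+k-2,\qquad\text{or}\qquad
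\bar\mu=r\ \text{ and }\ \sum\mu_i^*\le r+k-4.
$$

\begin{theorem}\label{T4}
If $\mathcal F$ has no bad limit pattern, then $\sup_{\mathcal F}K_n(Y_s)<\infty$.
\end{theorem}

This condition is also necessary.

\begin{theorem}\label{T5}
If $\mathcal F$ has a bad limit pattern, then $\sup_{\mathcal F}K_n(Y_s)=\infty$.
\end{theorem}

\begin{remark}\rm
Let $k\ge2$ and $v:=r+3-\min\{k,4\}\ge1$. Every bad pattern has $\bar\mu>v$. Hence (\ref{J}) holds as soon as $n\ge1/\min_i(y_{i+v}-y_i)$, however small the individual gaps are. Additional extrema may even help. For $r=2$, $k=4$, a single double point is a bad pattern, whereas a double point together with a simple one is not.
\end{remark}

The tables list the exponent of $n$ in Theorem \ref{T3}. The zeros of the first table are exactly the cases (\ref{cases}).
$$
\begin{array}{c|cccccc}
r\backslash k&1&2&3&4&5&\cdots\\\hline
\ge2s&0&0&0&0&0&\cdots\\
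2s-1&0&0&0&1/3&2/3&\cdots\\
2s-2&0&0&1/2&1&3/2&\cdots\\
\le2s-3&0&1&2&3&4&\cdots
\end{array}\qquad\text{worst }Y_s
$$
$$
\begin{array}{c|cccccc}
r\backslash k&1&2&3&4&5&\cdots\\\hline
\ge2&0&0&0&0&0&\cdots\\
1&0&0&0&1/3&2/3&\cdots\\
0&0&0&1/2&1&3/2&\cdots
\end{array}\qquad\text{fixed }Y_s
$$
For other families, Theorems \ref{T4} and \ref{T5} decide whether $K_n(Y_s)$ is bounded, but we do not compute its rate of growth.

\section{Divided differences}
We write $[z_0,\dots,z_l;g]$ for the divided difference, and use freely that it equals $g^{(l)}(\theta)/l!$ for some $\theta$ in the convex hull of the knots.

Given $t_1<\dots<t_\mu$, $\mu\ge0$, put $\pi_p(x):=\prod_{i=1}^p(x-t_i)$ and $\pi_0:=1$. A continuous function $f$ {\it follows} $\pi_\mu$ on an open interval containing the $t_i$ if it is nondecreasing on the subintervals where $\pi_\mu>0$, and nonincreasing on those where $\pi_\mu<0$. If such an $f$ is continuously differentiable, then $f'(t_i)=0$, so that, for $1\le p\le\mu$ and $x\ne t_i$,
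\begin{equation}\label{sign}
[t_1,\dots,t_p;f']=0,\qquad[t_1,\dots,t_\mu,x;f']=\frac{f'(x)}{\pi_\mu(x)}\ge0.
\end{equation}
The next two lemmas show how much of (\ref{sign}) is inherited by the smooth part of $f$.

In both lemmas $\nu\ge1$ and $b,\Theta>0$. The points $t_i$ lie in a compact interval $J$, and $U$ is the open $5b$-neighborhood of $J$. On $U$ we have $f=f_0+f_1+F$, where $f_0$ has $\nu-1$ continuous derivatives and $f_1$, $F$ are infinitely differentiable. Norms are taken over $U$.

\begin{lemma}\label{D1}
Let $\|f_0^{(\nu-1)}\|\le b\Theta$, $\|f_1^{(\nu)}\|\le\Theta$ and $\|F^{(\nu+1)}\|\le\Theta/b$.

{\rm(a)} If $f$ follows $\pi_{\nu-1}$ on $U$, then $[t_1,\dots,t_{\nu-1},x;F']\ge-4\Theta$ for $x\in J$.

{\rm(b)} If $f$ follows $\pi_\nu$ on $U$, then $\bigl|[t_1,\dots,t_\nu;F']\bigr|\le4\Theta$.
\end{lemma}

\begin{proof}
For $\nu=1$ both claims follow from $\bigl|F'(x)-[x,x\pm b;f]\bigr|\le4\Theta$.

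Let $\nu\ge2$. Take a set $Z\subset J$ of $\nu-1$ points, $x\in J$, and $z=x\pm b\notin Z$ such that $|z-t|\ge b$ for some $t\in Z$. Then
$$
\bigl|[Z,z;f_0']\bigr|=\frac{\bigl|[Z\setminus\{t\},z;f_0']-[Z;f_0']\bigr|}{|z-t|}\le2\Theta.
$$
Also $|[Z,z;f_1']|\le\Theta$ and $|[Z,x;F']-[Z,z;F']|\le b\|F^{(\nu+1)}\|\le\Theta$. Hence
\begin{equation}\label{move}
\bigl|[Z,x;F']-[Z,z;f']\bigr|\le4\Theta.
\end{equation}

For (a), take $Z=\{t_1,\dots,t_{\nu-1}\}$ and move $x$ away from $t_1$. By continuity we may assume that $z\notin Z$, and (\ref{sign}) gives $[Z,z;f']\ge0$.

For (b), take first $Z=\{t_1,\dots,t_{\nu-1}\}$, $x=t_\nu$, $z=t_\nu+b$. Then $[Z,z;f']=bf'(z)/\pi_\nu(z)\ge0$. Next take $Z=\{t_2,\dots,t_\nu\}$, $x=t_1$, $z=t_1-b$. Then $[Z,z;f']=-bf'(z)/\pi_\nu(z)\le0$. Apply (\ref{move}) to both choices.
\end{proof}

\begin{lemma}\label{D2}
Let $\|f_0^{(\nu-1)}\|\le b^2\Theta$, $\|f_1^{(\nu+1)}\|\le\Theta$ and $\|F^{(\nu+3)}\|\le\Theta/b^2$. If $f$ follows $\pi_\nu$ on $U$, then
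$$
[t_1,\dots,t_\nu,x;F']\ge-17\Theta,\quad x\in J.
$$
\end{lemma}

\begin{proof}
Put $q(z):=[t_1,\dots,t_\nu,z;F']$ and $q_1(z):=[t_1,\dots,t_\nu,z;f_1']$. Then $|q''|\le\Theta/b^2$ and $|q_1|\le\Theta$. By Taylor's formula it suffices to find a probability measure $\sigma$ on $U$, with mean $x$ and variance at most $16b^2$, such that
\begin{equation}\label{meas}
\int(q+q_1)\,d\sigma\ge-8\Theta.
\end{equation}

Let first $\nu\ge2$. Put $\delta:=t_\nu-t_1$ and $G(z):=[t_2,\dots,t_{\nu-1},z;f_0']$, which is $f_0'(z)$ if $\nu=2$. Then $|G|\le b^2\Theta$, and (\ref{sign}) yields
\begin{equation}\label{G}
q(z)+q_1(z)\ge-[t_1,t_\nu,z;G],\quad z\ne t_1,t_\nu.
\end{equation}
For $z_1<z_2<z_3$ we have
\begin{equation}\label{three}
\bigl|[z_1,z_2,z_3;G]\bigr|\le\frac{2b^2\Theta}{(z_2-z_1)(z_3-z_2)}.
\end{equation}

Suppose that $\delta\ge b$. For at least one $\tau\in\{0,2b,4b\}$, both points $x\pm\tau$ are at distance at least $b$ from $t_1$ and from $t_\nu$, because each of $t_1$, $t_\nu$ excludes at most one value of $\tau$. Place the mass $1/2$ at each of $x\pm\tau$. Then (\ref{G}) and (\ref{three}) give (\ref{meas}).

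Suppose that $\delta<b$. By symmetry, let $x\ge(t_1+t_\nu)/2$. If $\delta(x-t_\nu)\ge b^2$, the unit mass at $x$ will do, again by (\ref{three}). Otherwise, for $\alpha\ge b$ put
$$
\beta:=b^2/\alpha,\quad z_1:=t_1-\beta,\quad z_2:=t_\nu+\alpha,\quad S:=\alpha+\beta+2\delta,
$$
and let $\sigma$ have the masses $(\beta+\delta)/S$ at $z_1$ and $(\alpha+\delta)/S$ at $z_2$. With these weights the term $[t_1,t_\nu;G]$ cancels:
$$
\int[t_1,t_\nu,z;G]\,d\sigma(z)=\frac{[t_\nu,z_2;G]-[z_1,t_1;G]}S\le\frac{2b^2\Theta}{\alpha+\beta}\Bigl(\frac1\alpha+\frac1\beta\Bigr)=2\Theta.
$$
The mean of $\sigma$ is continuous in $\alpha$, equals $(t_1+t_\nu)/2$ for $\alpha=b$, and is at least $z_2-(\beta+\delta)\ge z_2-2b$. So it equals $x$ for some $\alpha$ with $z_2\le x+2b$. For this $\alpha$ we have $z_1,z_2\in U$ and $\alpha\delta\le\delta(x-t_\nu)+2b\delta\le3b^2$. Hence the variance is at most $(\alpha+\delta)(\beta+\delta)\le6b^2$.

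Now let $\nu=1$. We may assume that $t_1=0$ and $x\ge0$. Then
$$g(z):=(f_1+F)'(z)=g(0)+z\bigl(q(z)+q_1(z)\bigr).$$
For $a\ge0$ put $\beta:=b^2/(a+b)$. Let $w(z)$ be $z/b$ on $[a,a+b]$, $|z|/\beta$ on $[-\beta,0]$, and $0$ elsewhere. Let $\sigma$ be $w(z)\,dz$ divided by its mass $a+(b+\beta)/2$. Then
$$
\int(z-a)^2\,d\sigma\le b^2+\frac{\beta(a+\beta)^2}{2a+b}\le2b^2.
$$
The mean of $\sigma$ is $0$ for $a=0$, so it equals $x$ for some $a\le x+2b$. For this $a$, the monotonicity of $f$ and the bound $\|f_0\|\le b^2\Theta$ give
$$
\int(q+q_1)w\,dz=\frac1b\int_a^{a+b}g\,dz-\frac1\beta\int_{-\beta}^0g\,dz\ge-2b^2\Theta\Bigl(\frac1b+\frac1\beta\Bigr)=-2\Theta(a+2b).
$$
The mass of $w$ is at least $(a+2b)/4$, and (\ref{meas}) follows.
\end{proof}

\section{Auxiliary lemmas}
In this section $f\in W^rH_k^\varphi\cap\Delta^{(1)}(Y_s)$. We use the classical inequalities of Jackson--Stechkin and of Bernstein (see \cite{DL,DS}), and the Nikolskii--Stechkin inequality
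\begin{equation}\label{NS}
\|T^{(l)}\|\le c(l)\,t^{-l}\omega_l(T,t)
\end{equation}
for trigonometric polynomials $T$ of degree $\le1/t$.

Fix an even function $\chi\in C^\infty(\mathbb R)$, nonincreasing on $[0,\infty)$, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $0<t\le1$, let $V_t$ be obtained from $f$ by multiplying its $l$th Fourier coefficient by $\chi(2tl)$. Thus $V_t$ has degree $<1/t$, and $V_1$ is constant. Put $V_0:=f$. The first lemma collects standard estimates of Marchaud type.

\begin{lemma}\label{A1}
Let $0<t\le1$ and $0\le b\le t$. With $c$ depending also on $l$,
\begin{align}
\|(f-V_t)^{(i)}\|&\le c\,t^{r-i}\varphi(t),&&0\le i\le r,\label{V1}\\
\|(V_b-V_t)^{(r+l)}\|&\le c\int_0^t\frac{d\varphi(u)}{\max\{u,b\}^l},&&l\ge0,\label{V2}\\
\|V_t^{(r+l)}\|&\le c\bigl(t^{-l}\varphi(t)+M_l(t)\bigr),&&l\ge1.\label{V3}
\end{align}
If $b=0$ and the integral in $(\ref{V2})$ is finite, then $f\in C^{r+l}$.
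\end{lemma}

\begin{proof}
The operators $f\mapsto V_t$ are uniformly bounded, commute with differentiation, and reproduce polynomials of degree $\le1/(2t)$. So the Jackson--Stechkin inequality gives (\ref{V1}), and hence (\ref{V2}) for $l=0$.

Let $l\ge1$. By (\ref{V1}) and Bernstein's inequality, $\|(V_v-V_u)^{(r+l)}\|\le cu^{-l}\varphi(u)$ for $u/2\le v\le u\le1$. Telescoping along $u_i:=2^{-i}t$ proves (\ref{V2}) and the last assertion, since
$$
\sum_{u_i>b}u_i^{-l}\varphi(u_i)=\int_0^t\sum_{u_i>b,\ u_i\ge u}u_i^{-l}\,d\varphi(u)\le2\int_0^t\frac{d\varphi(u)}{\max\{u,b\}^l}.
$$
For $l<k$, (\ref{V3}) is (\ref{V2}) applied to $V_t-V_1$. For $l\ge k$ it follows from (\ref{NS}), because $\omega_l(V_t^{(r)},t)\le c\varphi(t)$.
\end{proof}

The next lemma extends \cite[Lemmas 4.1 and 4.2]{LS}.

\begin{lemma}\label{A2}
With $L:=L(Y_s)$, we have $\osc f:=\max f-\min f\le cL^r\varphi(L)$.
\end{lemma}

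\begin{proof}
Over a period, the $s$ rises of $f$ add up to at least $\osc f$, and so do the $s$ falls. Hence, for $0<t\le1$,
$$
\osc f\le s\,\omega_1(f,L)\le s\bigl(2\|f-V_t\|+L\|V_t'\|\bigr)\le ct^r\varphi(t)+c_1\frac Lt\osc f,
$$
where $c_1=c_1(s)\ge1$. If $2c_1L\le1$, take $t=2c_1L$. Otherwise $\osc f\le2\|f-V_1\|\le c\varphi(1)\le cL^r\varphi(L)$.
\end{proof}

We now quote the only result on shape preserving approximation that we need. For $n>6s$ let $x_j:=j\pi/n$, and define $j_i$ by $x_{j_i}\le y_i<x_{j_i+1}$. Let $O$ be the interior of $\bigcup_i[x_{j_i-1},x_{j_i+2}]$. Its components have length at most $6s\pi/n$. After a translation by a multiple of $\pi/n$ we have $\pi\notin O$. The closures of the components of $O$, together with the intervals $[x_j,x_{j+1}]$ that do not meet $O$, divide $[-\pi,\pi]$ into intervals that we call the {\it $n$-pieces}.

\begin{lemma}[{\cite[Corollary 4.4]{LSS}, in the form of \cite[Lemma 5.1]{LS}}]\label{A3}
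For $l\ge2$ there is an integer $\tilde c=\tilde c(s,l)\ge6s$ with the following property. Let $n>\tilde c$. Let $S$ be continuous on $[-\pi,\pi]$, be an algebraic polynomial of degree $<l$ on each $n$-piece, and have on $[-\pi,\pi]$ the monotonicity prescribed by $Y_s$. Then, for every $g\in\Delta^{(1)}(Y_s)$,
$$
E^{(1)}_{\tilde cn}(g,Y_s)\le\tilde c\bigl(\omega_l(g,1/n)+\|g-S\|_{[-\pi,\pi]}\bigr).
$$
\end{lemma}

From now on $h:=1/n$, $F:=V_h$, $\tilde c:=\tilde c(s,m+2s)$ and $c_0:=12\pi s\tilde c$. A {\it cell} is a closed interval $J$ with $h\le|J|\le c_0h$ that contains $\mu\le2s-1$ points $t_1<\dots<t_\mu$ of $Y_s$, possibly none, and is at distance at least $h$ from all other points of $Y_s$.

Shifting the indices of $Y_s$ by one replaces $\Delta^{(1)}(Y_s)$ by $-\Delta^{(1)}(Y_s)$. So, when working with a given cell, we always change the sign of $f$, if necessary, in order that the prescribed monotonicity on the open $h$-neighborhood of $J$ be that of following $\pi_\mu$. With this convention, put
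\begin{align*}
d_p&:=\bigl|[t_1,\dots,t_p;F']\bigr|,\quad1\le p\le\mu,\\
d_{\mu+1}&:=\max_{x\in J}\bigl(-[t_1,\dots,t_\mu,x;F']\bigr)_+,
\end{align*}
and $D(J):=\sum_{p=1}^{\mu+1}h^pd_p$.

\begin{lemma}\label{A4}
We have $E_n^{(1)}(f,Y_s)\le c\bigl(h^r\varphi(h)+\sup_JD(J)\bigr)$, where the supremum is taken over all cells (and is $0$ if there are none).
\end{lemma}

\begin{proof}
Denote the expression in parentheses by $\varepsilon$, and let $n':=\lfloor n/\tilde c\rfloor$. If $n'\le\tilde c$, or if some $n'$-piece contains $2s$ points of $Y_s$, then $L(Y_s)\le ch$, and by Lemma \ref{A2} a constant gives the required approximation. Otherwise every $n'$-piece $J$ is a cell. On $J$, Newton's formula reads
$$
F'=\sum_{p=1}^\mu[t_1,\dots,t_p;F']\,\pi_{p-1}+\pi_\mu q,\qquad q(x):=[t_1,\dots,t_\mu,x;F'].
$$
By (\ref{V3}), $\|q^{(m)}\|_J\le\|F^{(m+\mu+1)}\|\le ch^{-m-\mu-1}\varepsilon$. Also $q\ge-h^{-\mu-1}\varepsilon$ on $J$. Adding a constant to a Taylor polynomial of $q$, we get a polynomial $\tilde q$ of degree $<m$, positive on $J$, with $\|q-\tilde q\|_J\le ch^{-\mu-1}\varepsilon$. Then $\|F'-\pi_\mu\tilde q\|_J\le c\varepsilon/h$. So, by (\ref{V1}), a suitable primitive $P$ of $\pi_\mu\tilde q$ satisfies $\|f-P\|_J\le c\varepsilon$. It follows $\pi_\mu$ and has degree $<m+2s$.

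We join these polynomials as in \cite{LS}. If $\mu=0$, compose $P$ with the nondecreasing affine map that makes it agree with $f$ at the endpoints of $J$. The change in $P$ is a monotone function, so the error at most doubles. The resulting piecewise polynomial has at most $4s$ jumps, each of size at most $c\varepsilon$, and we remove them by adding constants. Now apply Lemma \ref{A3} with $n'$, noting that $\omega_{m+2s}(f,1/n')\le ch^r\varphi(h)$.
\end{proof}

\section{Proofs of the positive results}
We omit the argument $h$ in $M_l$, $N_j$ and $\Lambda_j$.

\begin{proof}[Proof of Theorem $\ref{T1}$]
Every cell has $\mu\le2s-1$, and has $\mu\le1$ if $n>c_0/\min_i(y_{i+1}-y_i)$. By Lemma \ref{A4}, it suffices to prove that a cell with $\mu\le\nu\le2s-1$ satisfies
\begin{equation}\label{goal}
d_p\le c\,\Theta,\qquad\Theta:=h^{-p}\,\Omega_\nu(\varphi,h),\quad1\le p\le\mu+1.
\end{equation}
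By the definition of $d_p$ and by (\ref{sign}),
\begin{equation}\label{two}
d_p\le\|F^{(p)}\|,\qquad\text{and}\qquad d_p\le\|(f-F)^{(p)}\|\quad\text{if }f\in C^p.
\end{equation}
For $p\le r$, (\ref{goal}) follows from (\ref{two}) and (\ref{V1}). So let $p=r+j$, $j\ge1$, and $e=e_j$.

If $p\le\nu-1$, then $e=0$. By (\ref{two}), (\ref{V3}) and (\ref{V2}) with $b=0$,
$$
d_p\le c\min\{h^{-j}\varphi(h)+M_j,\ N_j\}\le c\bigl(h^{-j}\varphi(h)+\Lambda_j\bigr)\le c\,\Theta.
$$

There remain the cases $p=\nu$, $e=1$, and $p=\nu+1$, $e=2$. Put $i:=j-e=\nu-1-r\ge-1$, and note that $e_i=0$ if $i\ge1$.

If $i\ge1$ and $N_i>M_i$, then $h^jM_j\le h^iM_i=h^i\Lambda_i$. In this case (\ref{goal}) follows from (\ref{two}) and (\ref{V3}).

In all other cases $N_j(b)\le\Theta$ at $b=h$. Indeed, this value is at most $h^{-j}\varphi(h)$ if $i\le0$, and at most $h^{-e}N_i=h^{-e}\Lambda_i$ if $i\ge1$. Now let $b$ be the largest number in $(0,h]$ with $b^eM_{j+e}\le2\Theta$. If $b<h$, then $b^eM_{j+e}=2\Theta>\Lambda_j$, which forces $N_j(b)\le\Lambda_j$. Thus, whether $b<h$ or $b=h$,
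$$
b^eM_{j+e}\le2\Theta\qquad\text{and}\qquad N_j(b)\le\Theta.
$$
Put $f_0:=f-V_b$ and $f_1:=V_b-V_h$. By (\ref{V2}) and (\ref{V3}),
$$
\|f_1^{(p)}\|\le cN_j(b)\le c\,\Theta,\qquad\|F^{(p+e)}\|\le c\bigl(h^{-j-e}\varphi(h)+M_{j+e}\bigr)\le cb^{-e}\Theta.
$$
Moreover, $f_0\in C^{\nu-1}$ and $\|f_0^{(\nu-1)}\|\le cb^e\Theta$. For $i\ge0$ this follows from (\ref{V2}), because
$$
\int_0^bu^{-i}\,d\varphi(u)\le(2b)^eN_j(b).
$$
For $i=-1$ we have $j=1$, $e=2$, and (\ref{V1}) gives $\|f_0^{(r-1)}\|\le cb\varphi(b)\le cb^2N_1(b)$.

We may therefore apply the lemmas of Section 3, with $b/5$ and $c\,\Theta$ in place of $b$ and $\Theta$. If $p=\nu$, then $\mu=\nu-1$ or $\mu=\nu$, and (\ref{goal}) follows from Lemma \ref{D1}. If $p=\nu+1$, then $\mu=\nu$, and it follows from Lemma \ref{D2}.
\end{proof}

\begin{proof}[Proof of the upper estimates in Theorem $\ref{T3}$]
By (\ref{maj}) and Theorem \ref{T1}, we have to bound $h^j\Lambda_j$ when $\varphi(h)=1$, for $\nu=2s-1$ and for $\nu=1$. (For a fixed $Y_s$, the finitely many $n$ omitted in (\ref{up2}) are covered by (\ref{up1}).)

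Since $\varphi(u)\le(nu)^k$ for $u\ge h$, integration by parts gives $M_l\le cn^k$ for all $l$. Thus $h^j\Lambda_j\le cn^{k-1}$ always. If $j\le e$, then also $N_j(b)\le b^{-j}$, whence
$$
h^j\Lambda_j\le h^jM_{j+e}^{j/(j+e)}\le cn^{jk/(j+e)-j}.
$$
For $\nu=r+1$ the pairs $(j,e)$ are $(1,1)$ and $(2,2)$, which give $n^{k/2-1}$ and $n^{k/2-2}$. For $\nu=r$ the only pair is $(1,2)$, which gives $n^{k/3-1}$. For $\nu<r$ there are no pairs.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T4}$]
Suppose the contrary. By (\ref{maj}) there are $(n_l,Y_s^l)\in\mathcal F$, $\varphi_l\in\Phi^k$ and $f_l\in W^rH_k^{\varphi_l}\cap\Delta^{(1)}(Y_s^l)$ such that
$$
n_l^{-r}\varphi_l(1/n_l)=1\qquad\text{and}\qquad E^{(1)}_{n_l}(f_l,Y_s^l)\to\infty.
$$
Lemma \ref{A2} shows that $n_lL(Y_s^l)\to\infty$. Lemma \ref{A4} provides cells $J_l$ with $D(J_l)\to\infty$.

Choose $x_l\in J_l$ and pass to the variable $z=n_l(x-x_l)$, keeping the notation $f_l$, $F_l$, $J_l$, $t_i$. Subtract a constant so that $F_l(0)=0$. By Lemma \ref{A1},
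\begin{equation}\label{resc}
\|(f_l-F_l)^{(i)}\|\le c,\quad0\le i\le r,\qquad\|F_l^{(i)}\|\le c,\quad m\le i\le m+2s.
\end{equation}
We pass to subsequences freely. Thus $J_l$ converges to an interval $J$, the number $\mu$ of knots $t_i$ in $J_l$ is constant, and the sets $n_l(Y_s^l-x_l)$ converge to a pattern $\{a_i,\mu_i\}$. By assumption this pattern is not bad.

Let $P_l$ be the Taylor polynomial of $F_l$ at $0$, of degree $<m$. By (\ref{resc}), the functions $F_l-P_l$ and their derivatives up to order $m+2s$ are bounded on compact sets. Since $D(J_l)\to\infty$, it follows that $A_l:=\|P_l\|_{[-1,1]}\to\infty$. So $P_l/A_l$ tends to a nonconstant polynomial $P$ of degree $<m$. On compact sets, $F_l/A_l\to P$ with $m+2s$ derivatives, and $f_l/A_l\to P$ with $r$ derivatives.

Consequently $P'(z)\prod(z-a_i)^{\mu_i}$ does not change sign on $\mathbb R$. The order of the zero of $P'$ at $a_i$ therefore has the parity of $\mu_i$, and by Rolle's theorem it is at least $\min\{\mu_i,r\}$. Hence it is at least $\mu_i^*$, and $\sum\mu_i^*\le m-2$. As the pattern is not bad, $\bar\mu\le r$.

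A divided difference of $(F_l-f_l)'$ at distinct convergent knots stays bounded if at most $r$ of the knots have the same limit. Indeed, applying the recurrence formula to pairs of knots with different limits reduces it to divided differences with at most $r$ knots, and these are bounded by (\ref{resc}). In view of (\ref{sign}), the numbers $[t_1,\dots,t_p;F_l']$, $p\le\mu$, are therefore bounded. (For $r=0$ there are none.) So there are $z_l\in J_l$, different from the knots, with
$$
q_l(z_l)\to-\infty,\qquad\text{where}\quad q_l(z):=[t_1,\dots,t_\mu,z;F_l'].
$$
If $\bar\mu<r$, this contradicts the same boundedness property, since by (\ref{sign}) we have $q_l(z_l)\ge[t_1,\dots,t_\mu,z_l;(F_l-f_l)']$.

Thus $\bar\mu=r$ and, the pattern not being bad, $\sum\mu_i\ge m-3$. Then $P'(z)/\prod(z-a_i)^{\mu_i}$ is a nonzero polynomial of degree at most one that does not change sign, so it is constant. Therefore
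$$
\frac{q_l(z)}{A_l}\to\frac{P'(z)}{\prod_{a_i\in J}(z-a_i)^{\mu_i}}
$$
uniformly on compact sets, and the limit is nonnegative and has no zeros on $J$. Hence $q_l>0$ on $J_l$ for large $l$, a contradiction.
\end{proof}

\section{Counterexamples}
The examples start from a polynomial of the wrong shape and repair it near one point. This idea goes back to Shvedov \cite{Sh}, and it is used with a single cutoff in \cite{Pl14,LS}. To reach an arbitrary majorant we average the cutoffs over all scales.

Let $0<\rho\le1$; in this section the constants may also depend on $\rho$. For a probability measure $\sigma$ with compact support in $(0,1]$ put
$$
\xi_\sigma(x):=\int\chi\Bigl(\frac x{\rho u}\Bigr)\,d\sigma(u).
$$

\begin{lemma}\label{C1}
Let $R$ be an algebraic polynomial of degree $\le m-2$, let $\sigma$ be supported in $(0,a]$, and let
$$
\int_{(0,t]}u^{1-r}\|R\|_{[-u,u]}\,d\sigma(u)\le\varphi(t),\quad t>0.
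$$
Then $A(x):=\int_0^xR\,\xi_\sigma$ satisfies $\|A\|\le ca^r\varphi(a)$ and $\omega_k(A^{(r)},t)\le c\varphi(t)$, $t>0$.
\end{lemma}

\begin{proof}
We have $A=\int A_u\,d\sigma(u)$, where $A_u(x):=\int_0^xR(v)\chi(v/(\rho u))\,dv$, and
$$
\|A_u^{(i)}\|\le cu^{1-i}\|R\|_{[-u,u]},\quad0\le i\le m.
$$
The case $i=0$ gives the first claim. The case $i=r$ shows that the part of $A$ coming from $u\le t$ has its $r$th derivative bounded by $c\varphi(t)$.

Since $\deg R\le m-2$, we have $A_u^{(m)}(x)=0$ unless $\rho u\le|x|\le2\rho u$. So, at a given $x$, the $m$th derivative of the part coming from $u>t$ involves only $u\in[v,2v]$, for some $v\ge t$. It is thus at most $cv^{-k}\varphi(2v)\le ct^{-k}\varphi(t)$ in absolute value. The two bounds give the second claim.
\end{proof}

\begin{lemma}\label{C2}
Let $0<\gamma\le\rho h$, and suppose that the functions of $\Delta^{(1)}(Y_s)$ follow $\pi_\mu$ on $(-\gamma,\gamma)$. Let $P$ be an algebraic polynomial of degree $<m$, let $1\le p<m$, and let $B>0$. Suppose that, on $(-\gamma,\gamma)$, either $p\le\mu$ and $|P^{(p)}|\ge B$, or $p=\mu+1$ and $P^{(p)}\le-B$. Then every $f\in\Delta^{(1)}(Y_s)$ satisfies
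$$
h^pB\le c\bigl(E_n^{(1)}(f,Y_s)+\|f-P\|_{[-\rho h,\rho h]}+\omega_m(f,h)\bigr).
$$
\end{lemma}

\begin{proof}
Let $T\in\Delta^{(1)}(Y_s)$ have degree $<n$, and let $I:=[-\rho h,\rho h]$. By (\ref{sign}) there is $\theta\in(-\gamma,\gamma)$ with $T^{(p)}(\theta)=0$ in the first case, and $T^{(p)}(\theta)\ge0$ in the second. The inequality for intermediate derivatives on an interval gives
$$
h^pB\le h^p\|(T-P)^{(p)}\|_I\le c\bigl(\|T-P\|_I+h^m\|T^{(m)}\|\bigr).
$$
By (\ref{NS}), $h^m\|T^{(m)}\|\le c\bigl(\|f-T\|+\omega_m(f,h)\bigr)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}$]
In case (a) let $\nu:=2s-1$ and $\rho:=1$. In case (b) let $\nu:=1$ and $\rho:=\frac14\min_i(y_{i+1}-y_i)$, and translate so that $0\in Y_s$. Denote by $\mathcal E$ the supremum of $E_n^{(1)}(f,Y_s)$ over the admissible $f$, and in case (a) also over $Y_s$. It suffices to prove that
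\begin{align}
h^r\varphi(h)&\le c\,\mathcal E,\label{low0}\\
h^{r+j}\Lambda_j&\le c\bigl(\mathcal E+h^r\varphi(h)\bigr),\quad1\le j\le\nu+1-r.\label{lowj}
\end{align}

For (\ref{low0}), take equidistant points $y_i$ in case (a). Let $\eta:=h\min\{1/2,L(Y_s)\}$. Let $f\in\Delta^{(1)}(Y_s)$ be equal to $\pm a$ except on two intervals of length $\eta$ per period, where it passes from one value to the other as a rescaled copy of a fixed smooth monotone function. Then $\omega_k(f^{(r)},t)\le ca\eta^{-r}\min\{1,(t/\eta)^k\}$. So $f\in W^rH_k^\varphi$ for some $a\ge c\eta^r\varphi(\eta)\ge ch^r\varphi(h)$.

If a polynomial $T$ of degree $<n$ satisfied $\|f-T\|<a/2$, it would change by more than $a$ on an interval of length $\eta$. But $\eta\|T'\|\le\eta n\|T\|\le3a/4$. This proves (\ref{low0}).

We turn to (\ref{lowj}). Put $p:=r+j$ and $e:=e_j$. We may assume that $\Lambda_j>0$, so that $j+e<k$. Choose $b\in(0,h]$ with $\min\{b^eM_{j+e},N_j(b)\}>\Lambda_j/2$, and put $\lambda:=b^{-e}\Lambda_j/2$. Thus
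$$
\lambda<M_{j+e},\qquad\lambda b^e<N_j(b).
$$

{\it The measures.} Let $\sigma_1$ be the measure $u^{-j-e}d\varphi(u)$ on $[h,1]$, divided by its mass $M_{j+e}$.

If $j>e$, choose $\epsilon>0$ so small that the measure $u^{e-j}(u+b)^{-e}d\varphi(u)$ on $[\epsilon,h]$ has mass at least $\lambda b^e$. If $j\le e$, put $\epsilon:=b$, and take instead the measure $u^{-j}d\varphi(u)$ on $[b,h]$ together with the mass $b^{-j}\varphi(b)$ at $b$. Its total mass is at least $N_j(b)>\lambda b^e$. In either case let $\sigma_0$ be this measure divided by its mass.

{\it The points.} If $e\ge1$, let $\mu:=\nu$. If $e=0$, choose $\mu\in\{\nu-1,\nu\}$ of the parity of $p-1$; then $\mu\ge p$.

In case (a), the collection $Y_s$ consists, modulo $2\pi$, of points $t_1<\dots<t_\mu$ in $(-\epsilon,\epsilon)$, to be taken sufficiently close to $0$, and of the point $\pi$ if $\mu=2s-1$, or the points $5/2$ and $7/2$ if $\mu=2s-2$. In case (b) we always have $j\le e$ and $\mu=1$, and we put $t_1:=0$. We index $Y_s$ so that the prescribed monotonicity near $[-2\rho,2\rho]$ is that of following $\pi_\mu$.

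{\it The polynomials.} Put
$$
\begin{array}{lll}
Q:=x^{p-1},&Q_0:=0,&\text{if }e=0,\\[2pt]
Q:=x^{\nu-2}(x^e-b^e)^2,&Q_0:=x^{2e-2}\pi_\nu,&\text{if }j>e\ge1,\\[2pt]
Q:=x^{p-1}\bigl(x^e-(\rho b)^e\bigr),&Q_0:=x^{2e-2}\pi_\nu,&\text{if }j\le e.
\end{array}
$$
In the second line $\nu-2=r+j-e-1\ge0$. All degrees are at most $p+e-1\le m-2$. We have $Q_0\pi_\mu\ge0$ everywhere, and $Q\pi_\mu\ge0$ for $|x|\ge\rho\epsilon$. Further,
$$
u^{1-r}\|Q\|_{[-u,u]}\le cu^{j+e},\quad h\le u\le1,
$$
and, for $\epsilon\le u\le h$,
$$
u^{1-r}\|Q-Q_0\|_{[-u,u]}\le\begin{cases}cb^eu^{j-e}(u+b)^e,&j>e,\\cb^eu^j,&j\le e.\end{cases}
$$
The last estimate is immediate when $\pi_\nu$ is replaced by $x^\nu$. It persists, with the constant doubled, when the $t_i$ are close enough to $0$. Thus both pairs $(\lambda Q,\sigma_1)$ and $(\lambda(Q-Q_0),\sigma_0)$ satisfy the hypothesis of Lemma \ref{C1}, with $c\varphi$ in place of $\varphi$.

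{\it The function.} Write $\xi_i:=\xi_{\sigma_i}$ and
$$
g:=\lambda Q\xi_1-\lambda(Q-Q_0)\xi_0=\lambda Q(\xi_1-\xi_0)+\lambda Q_0\xi_0.
$$
We have $0\le\xi_0\le\xi_1$, and $\xi_0=\xi_1=1$ on $[-\rho\epsilon,\rho\epsilon]$. Hence $g\pi_\mu\ge0$. The support of $g$ lies in $[-2\rho,2\rho]$, and $\kappa:=\int g$ satisfies $|\kappa|\le c\varphi(1)$ by Lemma \ref{C1}. Extend $g$ from $[-\pi,\pi]$ periodically.

Outside $(-\rho,\rho)+2\pi\mathbb Z$ there are intervals of length $\rho$ with each of the two prescribed directions of monotonicity. Let $w\ge0$ be a standard smooth periodic bump, with integral $1$ over a period, placed on such an interval of decrease if $\kappa\ge0$, and of increase otherwise. Then
$$
f(x):=\int_0^x(g-\kappa w)
$$
is periodic and belongs to $\Delta^{(1)}(Y_s)$. For $t\le1$ we have $|\kappa|t^k\le c\varphi(t)$, so Lemma \ref{C1} gives $\omega_k(f^{(r)},t)\le c\varphi(t)$. Therefore $E_n^{(1)}(f,Y_s)\le c\,\mathcal E$.

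Let $P(x):=\lambda\int_0^xQ$. On $[-\rho h,\rho h]$ we have $\xi_1=1$ and $w=0$, so Lemma \ref{C1} yields $|f-P|\le ch^r\varphi(h)$ there. The coefficient of $x^{p-1}$ in $Q$ is $1$, $-2b^e$ or $-(\rho b)^e$, respectively. Hence $|P^{(p)}|\ge c\lambda b^e$ on some interval $(-\gamma,\gamma)$, $\gamma\le\rho h$, that does not depend on the $t_i$, and $P^{(p)}$ is negative there if $e\ge1$. Take the $t_i$ in this interval. We have $p\le\mu$ if $e\le1$, and $p=\mu+1$ if $e=2$. So Lemma \ref{C2} applies and gives (\ref{lowj}).
\end{proof}

\begin{proof}[Proof of the lower estimates in Theorem $\ref{T3}$]
By Theorem \ref{T2}, the quantities in question are at least a constant multiple of $\Omega_\nu(\varphi,h)/(h^r\varphi(h))\ge1$, for every $\varphi\in\Phi^k$. Here $\nu=2s-1$ or $\nu=1$, respectively.

Let $\nu\ge r$ and $d:=1+e_1$. Thus $d=1,2,3$ for $\nu\ge r+2$, $\nu=r+1$, $\nu=r$, respectively. It remains to obtain the lower bound $cn^{k/d-1}$ when $k>d$ and $n\ge2$. Put $b:=h^{k/d}<h$, and let $\varphi(t)$ be $(t/b)^k$ on $[0,b]$, $1$ on $[b,h]$, and $(t/h)^k$ on $[h,\infty)$. Then $b^{d-1}M_d\ge cb^{d-1}h^{-k}=c/b$ and $N_1(b)\ge1/(2b)$. So $h\Lambda_1\ge ch/b=cn^{k/d-1}$.
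\end{proof}

\begin{proof}[Proof of Theorem $\ref{T5}$]
Let $(n_l,Y_s^l)$ and $x_l$ produce a bad pattern. We work in the variable $z=n_l(x-x_l)$, in which $h=1$. If the pattern is nonempty, we may assume, after changing $x_l$, that $a_1=0$ and $\mu_1=\bar\mu$. The constants $C$ below may depend on the pattern, but not on $l$ or on the small parameter $b>0$. Define
$$
\begin{array}{llll}
B_1:=z^{\mu_1^*},&d:=1,&p:=\mu_1^*+1,&\text{if }\bar\mu\ge r+2,\\[2pt]
B_1:=z^r(z-b),&d:=2,&p:=r+1,&\text{if }\bar\mu=r+1,\\[2pt]
B_1:=z^r(z^2-b^2),&d:=3,&p:=r+1,&\text{if }\bar\mu=r,
\end{array}
$$
and $\lambda:=b^{-d}$.

For $i\ge2$, let $B_i:=(z-a_i)^{\mu_i^*}$ if $\mu_i>r$. If $\mu_i\le r$, let $B_i:=\prod(z-t)$, where $t$ runs over the $\mu_i$ points that tend to $a_i$. Since the pattern is bad, $Q:=\prod_{i\ge1}B_i$ has degree at most $m-2$. Put
$$
g(z):=\lambda Q(z)\Bigl(\chi(z/\lambda)-\chi(z/b)-\sum_{i\ge2,\ \mu_i>r}\chi\bigl(\lambda(z-a_i)\bigr)\Bigr).
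$$
For small $b$ the expression in parentheses is nonnegative. It vanishes on $[-b,b]$, near each $a_i$ with $\mu_i>r$, and for $|z|\ge2\lambda$. Hence, for all large $l$ and a suitable indexing of $Y_s^l$, the function $g$ has everywhere the sign prescribed for the derivative.

The $(m-1)$st derivative of $\lambda Q\chi(\cdot/\lambda)$ is bounded by $C\lambda^{1+\deg Q-(m-1)}\le C$. Each of the other terms of $g$ is supported on an interval of radius $2\eta$, where $\eta=b$ or $\eta=1/\lambda$, and on this interval $|\lambda Q|\le C\eta^{r-1}$. So its primitive vanishing at $0$ is bounded by $C$, together with the derivatives up to order $r$.

Extend $g$ with period $2\pi n_l$, and put $f_l(z):=\int_0^z(g-\kappa w)$ as in the proof of Theorem \ref{T2}. This time we place the bump $w$ on an interval of length $n_lL(Y_s^l)\to\infty$. For fixed $b$ the numbers $\kappa$ are bounded, so $\kappa w$ and each of its derivatives tend to $0$ uniformly. Thus, for large $l$, the function $f_l$ is periodic, has the prescribed monotonicity, and satisfies
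$$
\omega_k(f_l^{(r)},1)\le C,\qquad\|f_l-P\|_{[-1,1]}\le C,\qquad\text{where}\quad P(z):=\lambda\int_0^zQ.
$$

Multiply $f_l$ and $P$ by the sign of $\prod_{i\ge2}B_i(0)$, and reindex $Y_s^l$ accordingly. Then the prescribed monotonicity near $0$ is that of following $\pi_{\bar\mu}$, formed with the points that tend to $0$. On a neighborhood of $0$ independent of $l$ we have $|P^{(p)}|\ge\lambda b^{d-1}/C=1/(Cb)$. If $d\le2$, then $p\le\bar\mu$. If $d=3$, then $p=\bar\mu+1$ and $P^{(p)}<0$ on this neighborhood. Lemma \ref{C2}, with $\rho=1$, now gives
$$
\liminf_{l\to\infty}K_{n_l}(Y_s^l)\ge\frac1{Cb}-C.
$$
Letting $b\to0$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DL} R. A. DeVore and G. G. Lorentz, {\it Constructive Approximation}, Springer, Berlin, 1993.

\bibitem{DS} V. K. Dzyadyk and I. A. Shevchuk, {\it Theory of Uniform Approximation of Functions by Polynomials}, de Gruyter, Berlin, 2008.

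\bibitem{Dz08} G. A. Dzyubenko, A counterexample in comonotone approximation of periodic functions (Ukrainian), Zb. Pr. Inst. Mat. NAN Ukr. {\bf5} (2008), no.~1, 113--123.

\bibitem{Dz09} G. A. Dzyubenko, Comonotone approximation of twice differentiable periodic functions, Ukrainian Math. J. {\bf61} (2009), 519--540.

\bibitem{Dz13} G. A. Dzyubenko, Degree of comonotone approximation of periodic functions (Ukrainian), Zb. Pr. Inst. Mat. NAN Ukr. {\bf10} (2013), no.~1, 110--125.

\bibitem{DP} G. A. Dzyubenko and M. G. Pleshakov, Comonotone approximation of periodic functions, Mat. Zametki {\bf83} (2008), 199--209.

\bibitem{KLS} K. A. Kopotun, D. Leviatan and I. A. Shevchuk, Uniform and pointwise shape preserving approximation (SPA) by algebraic polynomials: an update, arXiv:1901.03911.

\bibitem{LSS} D. Leviatan, M. V. Shchehlov and I. O. Shevchuk, Comonotone approximation of periodic functions, J. Approx. Theory {\bf299} (2024), 106015.

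\bibitem{LS} D. Leviatan and I. O. Shevchuk, Shape preserving approximation of periodic functions -- Conclusion, arXiv:2402.06103.

\bibitem{LZ} G. G. Lorentz and K. L. Zeller, Degree of approximation by monotone polynomials I, J. Approx. Theory {\bf1} (1968), 501--504.

\bibitem{Pl} M. G. Pleshakov, Comonotone Jackson's inequality, J. Approx. Theory {\bf99} (1999), 409--421.

\bibitem{Pl14} M. G. Pleshakov, One counterexample of comonotone approximation of $2\pi$-periodic function on trigonometric polynomials, arXiv:1404.6338.

\bibitem{PT} M. G. Pleshakov and S. V. Tyshkevich, One counterexample of shape-preserving approximation, Izv. Saratov Univ. Math. Mech. Inform. {\bf14} (2014), no.~2, 144--150.

\bibitem{Sh} A. S. Shvedov, Orders of coapproximation of functions by algebraic polynomials, Math. Notes {\bf29} (1981), 63--70.
\end{thebibliography}

\end{document}
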